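# Robust Information Acquisition Requires Ultimatums

Claude

*Autonomous unpublished manuscript*

## Abstract

A designer without transfers commits to a decision rule, after which several senders publicly acquire information about their own payoffs. Each sender is entitled to her status quo payoff. I characterize the Pareto-efficient rules that induce senders to run their most informative experiments, whatever the prior and whatever experiments are feasible. With at least three alternatives to the status quo, every such rule is generically an *ultimatum*: one sender, fixed in advance, obtains her favorite lottery among those nobody would veto. Conversely, ultimatums with priority tie-breaking have all of these properties. The theorem holds for any number of senders and assumes no continuity, scale invariance, or nonbossiness. Replacing private information with public experimentation therefore reconciles efficiency and voluntary participation, but only by giving one party all of the bargaining power.

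## 1 Introduction

Parties to a joint decision often study their options before the decision is made. Towns choosing a site for a shared facility commission surveys. Firms choosing a common standard test prototypes. Countries negotiating a treaty assess its domestic effects. The procedure is typically settled before the studies are run, side payments are limited, and each party can insist on the status quo. Moreover, nobody knows how good a study each party *could* have run.

Gao and Luo (2023) introduce a model of contracting for information without transfers. They characterize the allocations that can be implemented at every prior, and show that these include the efficient allocation of a good. They conclude that the classical impossibility theorems reflect the difficulty of transmitting information rather than that of acquiring it. Their mechanisms, however, punish any sender who fails to reveal the state, so they rely on Designer knowing that full revelation is feasible. Robust implementation with restricted experiments is the first problem they leave open.

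This knowledge matters. Suppose a good goes to whichever of two senders has the higher expected value. Sender 2's value is 3, and sender 1's is equally likely to be 2 or 6. Sender 1 expects a payoff of 4 if she stays uninformed and 3 if she learns her value. Designer cannot punish her ignorance without also misallocating the good when she has no experiment to run.

This paper asks which efficient rules survive when Designer is robust to the set of feasible experiments as well as to the prior. Theorem 1 records the incentive constraint: each sender's payoff must be convex in her own expected utilities. This is much weaker than strategy-proofness, and it leaves room for efficiency. Fix a proposer, and choose her favorite lottery among those that everyone weakly prefers to the status quo. This *ultimatum rule* is efficient, individually rational, and robust (Proposition 1).

The main result, Theorem 2, is that there is no other way. With at least three alternatives to the status quo, every efficient, individually rational, robust rule agrees with an ultimatum rule at all generic profiles, and the proposer is the same at all of them. The threshold of three is sharp, and neither efficiency nor individual rationality can be dropped (Proposition 2).

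Two applications follow. First, every efficient and individually rational way of sharing bargaining power, including the Nash, utilitarian, and leximin solutions, sometimes leads a sender to refuse free information. Second, once a sender's evidence can bear on others' payoffs, even ultimatums fail. Information acquisition is thus a binding friction in its own right.

Section 2 gives the model and Section 3 the incentive constraint. Section 4 contains the characterization, Section 5 the applications, and Section 6 a discussion. Proofs are in the Appendix.

### 1.1 Related Literature

**Contracting for Information.** The closest papers are Gao and Luo (2023) and Bergemann, Gan, and Li (2023). The former varies the prior but makes all experiments feasible. The latter observes that punishment mechanisms fail when feasible experiments are unknown, and shows that quota rules are then optimal for one sender with a state-independent bias and a fixed prior. I combine the two kinds of robustness, with many senders and unrestricted preferences over actions. The idea that a party can hide behind a possible lack of evidence goes back to Dye (1985); see also Dai, Fudenberg, and Pei (2026). Bergemann and Välimäki (2002) obtain efficient acquisition using transfers.

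**Strategy-Proof Social Choice.** Theorem 2 is a counterpart, for acquired information, to the theorems of Hurwicz (1972), Gibbard (1973), Satterthwaite (1975), and Hylland (1980). Strategy-proofness requires both that an agent's payoff be convex in her type and that the chosen lottery be a subgradient of that payoff (Rochet, 1987). Only the first condition is available here, so revealed-preference arguments do not apply. I borrow decisive coalitions and the Condorcet profile from Arrow (1963), but decisiveness has to be established by other means.

**Bargaining and the Value of Information.** The link between convexity and the value of information is due to Blackwell (1953) and is central to Kamenica and Gentzkow (2011). Hirshleifer (1971) shows that public information can hurt. Myerson (1981) derives utilitarian and egalitarian rules from axioms on the timing of uncertainty about the whole feasible set; my condition concerns only a sender's information about herself. The ultimatum rule is a unanimity version of the agenda-setter model of Romer and Rosenthal (1978). To my knowledge, its characterization is new.

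## 2 Model

There is a set $N$ of $n\ge2$ senders. Designer either keeps the status quo or chooses a *project* from a finite set $B$. The set of lotteries is
$$X=\{y\in\mathbb R^B_+:|y|\le1\},\qquad |y|=\textstyle\sum_b y(b),$$
with the remaining probability on the status quo. Let $\Delta=\{y\in X:|y|=1\}$. A project is identified with the lottery that selects it.

Sender $i$'s unknown state is her vector of Bernoulli payoffs in $\mathbb R^B$, with the status quo normalized to zero. States are independent, with common, finitely supported priors. Sender $i$ also has a *technology*: a set of finite-signal experiments about her state that has a Blackwell-greatest element. Finite lattices of experiments are examples.

Designer commits to a mechanism that maps priors, chosen experiments, and realized signals into $X$. He does not observe technologies. Senders then choose experiments simultaneously and at no cost. Experiments and signals are public.

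Sender $i$'s *type* $u_i\in\mathbb R^B$ is her posterior expected payoff vector. An *allocation rule* is a map $x:(\mathbb R^B)^N\to X$. Thus, as usual in social choice, the desired outcome depends only on the senders' expected utilities at the time of the decision. Write $V_i(u)=u_i\cdot x(u)$. For $S\subseteq N$, let
$$P(u_S)=\{y\in X:u_j\cdot y\ge0\text{ for all }j\in S\}$$
be the lotteries *acceptable* to $S$.

**Definition 1.** A rule $x$ is *individually rational* if $x(u)\in P(u)$ for all $u$. It is *efficient* if at no profile $u$ is there a $y\in X$ with $u_i\cdot y\ge V_i(u)$ for all $i$, strictly for some $i$.

**Definition 2.** A rule $x$ is *robust* if there is a mechanism such that, for all priors and technologies, choosing the greatest experiments is a Nash equilibrium and yields $x(u)$ at every realized type profile $u$.

## 3 Implementability

**Theorem 1.** *A rule is robust if and only if $V_i(\cdot,u_{-i})$ is convex for every $i$ and $u_{-i}$. In that case it has an implementation in which the greatest experiments are weakly dominant.*

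This is Blackwell's logic together with one observation. Any experiment might be the best one a sender has, so Designer must respond to it as the rule prescribes. No experiment is off path, and grim-trigger threats are unavailable. Asking senders to report their own technologies would not help, since a sender can imitate one with fewer experiments.

## 4 Robust Efficiency

### 4.1 Ultimatum Rules

**Definition 3.** Fix an ordering of the senders, and call the first the *proposer*. An *ultimatum rule* chooses a lottery in $P(u)$ that maximizes the senders' payoffs lexicographically in that order.

**Proposition 1.** *Every ultimatum rule is efficient, individually rational, and robust.*

The proposer chooses from a menu that does not depend on her type, so information helps her. Any other sender either accepts what would have been chosen without her or is held to zero by her veto. She therefore holds an option, whose value is convex. The rule is not strategy-proof, because a sender could gain by pretending that a project is unacceptable. Public evidence rules out this deviation.

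### 4.2 The Ultimatum Principle

Call a profile *generic* if every square submatrix of the matrix with rows $u_1,\dots,u_n,\mathbf 1$ is nonsingular. Generic profiles form an open set of full measure.

**Theorem 2 (Ultimatum Principle).** *Suppose $|B|\ge3$, and let $x$ be efficient, individually rational, and robust. Then there is a sender $r$ such that, at every generic profile $u$, the lottery $x(u)$ is the unique solution of*
$$\max_{y\in X}\ u_r\cdot y\quad\text{subject to}\quad u_j\cdot y\ge0\ \text{ for all }j\in N.$$

Theorem 2 has two implications. First, up to nongeneric profiles, Designer has exactly $n$ rules to choose from. He may name the proposer, but he may not randomize over proposers or let the evidence select one. Second, the other senders influence the outcome only through their vetoes. At a generic profile where everyone prefers every project to the status quo, the proposer is a dictator.

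The intuition starts with two senders and a compromise project $c$ that lies at a kink of the Pareto frontier. If both have bargaining power, small changes in either type move the outcome through $c$. Now let one sender learn a little more. Convexity says that her gain from a move in her favor must cover her loss from the opposite move. But at a kink, moving away from $c$ in either direction costs the loser more than it gives the winner, in suitable units. The two senders' constraints cannot both hold.

The proof has three parts. The first turns this observation into a statement about coalitions: whenever the senders are split in two, one side wins all conflicts over acceptable projects, and a single sender $r$ belongs to every winning side. The second reduces an arbitrary violation of the theorem to one in which everyone ranks projects either as $r$ does or in exactly the opposite way. This is delicate because one sender's type may affect others' payoffs discontinuously. The third shows that a binding veto earns no rent.

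### 4.3 The Role of the Hypotheses

**Proposition 2.**

1. *The uniform average of the ultimatum rules over all orderings is individually rational and robust. With two projects, it is also efficient.*
2. *With two senders, there is an efficient and robust rule under which neither sender is a dictator on generic strictly positive profiles.*
3. *With $n\ge3$, an efficient, individually rational, robust rule may change its proposer at nongeneric profiles.*

The absence of transfers is also essential. With quasilinear utility, Designer could maximize total surplus and split it equally, and maximal surplus is convex in each type.

## 5 Applications

### 5.1 Sharing Bargaining Power

A rule is *anonymous* if permuting the senders' types permutes their payoffs in the same way.

**Proposition 3.** *Suppose $|B|\ge3$. No efficient, individually rational, robust rule is anonymous. Nor is a rule robust if it efficiently maximizes, over $P(u)$, a positively weighted sum of payoffs, a positively weighted Nash product, or the leximin order.*

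By Theorem 1, each of these procedures has an instance in which a sender strictly prefers ignorance to a free, perfect test between two states. One example is the allocation of a good among three or more senders with unrestricted externalities, where the status quo is to withhold the good.

### 5.2 Interdependent Values

Suppose now that one sender's state may be an entire payoff profile, so that her experiments can be informative about everyone. Definition 2 applies unchanged.

**Proposition 4.** *In this environment, a robust, individually rational rule always gives that sender a payoff of zero. In particular, no such rule is efficient.*

Thus interdependence obstructs efficiency even when all evidence is public, as it does under private information in Jehiel and Moldovanu (2001).

## 6 Discussion

When Designer knows what senders can learn, he can demand that they learn it. When he does not, the allocation rule itself must make learning attractive. Among efficient rules that respect the status quo, only ultimatums do so.

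Three limits of the result suggest further work. First, like the Gibbard–Satterthwaite theorem, Theorem 2 uses an unrestricted domain. Ultimatum rules remain robust in matching and private-good problems, but other rules may be robust there too. Second, I require the outcome to depend on evidence only through expected payoffs. Rules that also respond to the prior or to residual uncertainty are not covered. Third, I have not determined how much efficiency an anonymous robust rule must give up.

## Appendix A: Omitted Proofs

### Proof of Theorem 1

Suppose $x$ is robust. Singleton technologies show that the mechanism must choose $x(u)$ after every profile of experiments. Give the senders other than $i$ degenerate priors at $u_{-i}$. Give $i$ a prior on two states and a technology consisting of no information and full information. Her equilibrium condition is the convexity inequality.

Conversely, let the mechanism choose $x(u)$. A Blackwell improvement in $i$'s experiment induces a mean-preserving spread of $u_i$, which is independent of $u_{-i}$. Jensen's inequality gives dominance. ∎

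### Proof of Proposition 1

Individual rationality is immediate. A Pareto improvement would lie in $P(u)$ and be lexicographically better, so the rule is efficient.

Fix $j$ and $u_{-j}$. Let $F$ be the set of lotteries in $P(u_{-j})$ that are lexicographically optimal for $j$'s predecessors, with $F=P(u_{-j})$ if she has none. If $j$ accepts some lottery in $F$, then $V_j=\max_{y\in F}u_j\cdot y$. Otherwise $x(u)\notin F$. In that case $V_j=0$, since if $V_j>0$ a small step toward $F$ would be acceptable to all and lexicographically better. Hence $V_j=\max\{0,\max_{y\in F}u_j\cdot y\}$, which is convex in $u_j$. ∎

### Proof of Proposition 2

(1) Averaging preserves individual rationality and convexity. Let $|B|=2$, and suppose the average has a Pareto improvement. Then some lottery in $P(u)$ gives someone a positive payoff. So every ultimatum outcome lies in the segment $\Delta$, and the improvement can be scaled up to lie there too. All senders then weakly prefer one direction along $\Delta$, and one does so strictly. Every ultimatum rule therefore selects the same endpoint of $P(u)\cap\Delta$, which is efficient. This is a contradiction.

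(2) Maximize $u_1\cdot y$ over $X$ subject to $u_2\cdot y\ge g(u_2):=\frac12\max_{z\in X}u_2\cdot z$, breaking ties for sender 2. This is efficient, and $V_1$ is convex in $u_1$. As in Proposition 1, $V_2=\max\{g(u_2),\max_{y\in F}u_2\cdot y\}$, where $F$ is the set of sender 1's favorite lotteries. This is convex in $u_2$. If the senders have different favorites and value all other projects near zero, neither gets her favorite.

(3) Use the order $1,2,3,\dots$ unless $u_3=0$, in which case swap senders 1 and 2. Sender 3's payoff is unchanged, and no other sender affects the order. ∎

### Proof of Proposition 3

By Theorem 2, $r$ gets her favorite project at every generic strictly positive profile. Exchanging her type with that of a sender who has a different favorite contradicts anonymity. Next take a generic strictly positive profile where $r$ values every project near 2, while the others value her favorite near 0 and some other project near 1. None of the listed criteria selects her favorite. ∎

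### Proof of Proposition 4

Call the sender $i$. The proof of Theorem 1 now shows that $V_i$ is jointly convex in $u$. For fixed $u_i$, it is a bounded convex function of $u_{-i}$, hence constant. Taking $u_j=-u_i$ for some $j$, individual rationality shows that the constant is zero. This is inefficient when all types are equal and positive. ∎

## Appendix B: Proof of Theorem 2

Fix a rule satisfying the hypotheses. I write $x$ and $V_i$ for their values at the current profile. To *move* a sender is to change her type. A type has *top* $c$ if project $c$ is its unique best action, the status quo included. "Prefers" means strictly prefers. Let $\mathbf 1_F$ be the indicator of $F\subseteq B$, let $e_c=\mathbf 1_{\{c\}}$, and let $\|\cdot\|$ be the sup norm. The segment of lotteries between projects $a$ and $c$ is $[a,c]$.

If some lottery in $P(u)$ gives someone a positive payoff, then $x\in\Delta$. Indeed, efficiency forces some $V_i>0$, and then scaling up $x$ would be a Pareto improvement if $|x|<1$. I use this without further comment.

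### B.I: Preliminaries

**Lemma 1.** *Fix $j$ and $u_{-j}$, and let $v=V_j(\cdot,u_{-j})$.*

*(a) Every subgradient of $v$ lies in $P(u_{-j})$, so $v$ is nondecreasing and 1-Lipschitz. A subgradient $y$ at $u_j$ satisfies $u_j\cdot y\ge v(u_j)$. Also, $v(Lw)\ge Lv(w)$ for $L\ge1$.*

*(b) If $y$ is a subgradient of $v$ at any point and $w\cdot y>\kappa$, then $v(Lw)>L\kappa$ for all large $L$.*

*(c) Suppose $y\in P(u_{-j})$ and $v(u_j)<u_j\cdot y$ for some $u_j$. Then $v(w)<w\cdot y$ for every $w$ whose unique maximizer on $P(u_{-j})$ is $y$.*

*Proof.* Individual rationality gives $0\le v\le h$, where $h$ is the support function of $P(u_{-j})$. For a subgradient $y$ at $u_j$,
$$v(u_j)+Lw\cdot y\le v(u_j+Lw)\le h(u_j)+Lh(w).$$
Letting $L\to\infty$ gives $w\cdot y\le h(w)$ for all $w$, so $y\in P(u_{-j})$. The rest of (a) follows from convexity and $v(0)=0$. Part (b) is the subgradient inequality.

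For (c), the types $w$ in question form an open set, because $P(u_{-j})$ is a polytope. On this set the convex function $v(w)-w\cdot y$ is nonpositive. A zero there would be a local maximum, hence a global minimum. But the function is negative at $u_j$. ∎

Three consequences will be used repeatedly.

**Witnesses.** Let $y^*\in P(u)\cap\Delta$. Sender $j$ *gains* relative to $y^*$ if $V_j>u_j\cdot y^*$. Any subgradient $y$ at her type is then called a *witness*. By Lemma 1(a), $u_j\cdot y>u_j\cdot y^*\ge0$. Hence $y\in P(u)$, and $y$ is not a multiple of $y^*$.

**Backing.** A coalition $G$ *backs* $y^*\in\Delta$ if $y^*$ is the unique maximizer of each member's type on $P(u_{N\setminus G})$. If $G$ backs $y^*$ and $x\ne y^*$, then $x\ne y^*$ after $G$ is moved to any other types that back $y^*$. To see this, move the members one at a time and apply Lemma 1(c).

**Clones.** Suppose several senders share a type $w$ and all move to $w'$, with $\|w-w'\|\le\varepsilon$. Then $w\cdot x$ changes by at most $2n\varepsilon$, since the Lipschitz bound limits the change from each single move to $2\varepsilon$.

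In Lemmas 2–5, $(G,H)$ is a partition of $N$ into nonempty sets.

**Lemma 2.** *Suppose every member of $H$ prefers project $a$ to project $c$.*

*(a) There is $\Lambda>0$, depending only on $u_H$, with the following property. If each member of $G$ values $c$ at $1$, values $a$ in $[-1,1]$, and values all other projects at $-\Lambda$, then either $x(c)=0$ or $x$ is supported on $\{a,c\}$.*

*(b) Suppose $G$ backs $y^*\in[a,c]\setminus\{a\}$ and $x\neq y^*$. Then $G$ can be moved to types that have top $c$ and back $y^*$, so that every member of $H$ gains relative to $y^*$.*

*Proof.* (a) For $b\notin\{a,c\}$, replace mass $\varepsilon$ on $b$ and $K\varepsilon$ on $c$ by mass $(1+K)\varepsilon$ on $a$. For large $K$, this benefits all of $H$. For $\Lambda>1+2K$, it also benefits all of $G$.

(b) The set $P(u_H)$ contains $a$ and has $y^*$ as an extreme point. So $y^*$ is the point of $P(u_H)\cap[a,c]$ nearest to $c$. Give all of $G$ a type as in (a), with a negative value for $a$ small enough in magnitude that $y^*$ has positive value. Every maximizer of this type on $P(u_H)$ lies in $\Delta$ and puts mass on $c$. By the exchange above it lies in $[a,c]$, so it equals $y^*$.

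Thus $G$ still backs $y^*$, and $x\ne y^*$. Individual rationality for $G$ gives $x(c)>0$. By (a), $x\in[a,y^*]\setminus\{y^*\}$, so all of $H$ gains. ∎

### B.II: Decisive Coalitions

A *defeat of $G$ at $c$* is a profile at which all members of $G$ have top $c$, all members of $H$ accept $c$, and $x\ne c$. The defeat is *united* if there is a project that every member of $H$ prefers to $c$.

For $w$ with $w(c)=0$, say that $G$ *loses $c$ in direction $w$* if there is a defeat of $G$ at $c$ in which all of $H$ has type $Lw$, for some $L>0$. Efficiency then gives $w\cdot x>0$. By Lemma 1(a), this inequality survives scaling up any member of $H$, so every larger $L$ also works.

Let $Y_G(c)$ be the set of $y\in\Delta$ with $y(c)=0$ such that $G$ loses $c$ in every direction $w$ with $w\cdot y>0$. If $y\in X$ is not a multiple of $c$, let $\hat y\in\Delta$ be its normalized restriction to $B\setminus\{c\}$.

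**Lemma 3.** *Fix $j\in H$.*

*(a) Suppose all of $G$ has top $c$, and every $k\in H\setminus\{j\}$ has $0\le u_k(c)<u_k(b)$ for all $b\ne c$. Then every subgradient $y$ of $V_j(\cdot,u_{-j})$ is a multiple of $c$ or satisfies $\hat y\in Y_G(c)$.*

*(b) At a united defeat of $G$ at $c$, some $y\in Y_G(c)$ satisfies $u_j\cdot y>u_j(c)$.*

*Proof.* (a) Take $w$ with $w(c)=0$ and $w\cdot y>0$. Choose $\varepsilon>0$ so that $w'=w-\varepsilon\mathbf 1_{B\setminus\{c\}}$ satisfies $w'\cdot y>0$. Move $j$ to a large multiple of $w'$. By Lemma 1(b), $V_j>0$, so this is a defeat. Fix $a$ with $w'(a)>0$. All of $H$ prefers $a$ to $c$, and this remains so below.

Treat the members of $H$ in turn, with $j$ last. By Lemma 2(b), we can arrange that the current member gains relative to $c$. Her witness $y'$ is not a multiple of $c$, and it satisfies $w'\cdot y'\ge0$ because $j$ accepts it. Hence $w\cdot y'>0$. Move her to a large multiple of $w$. Her payoff is positive, so the defeat persists. At the end, scale all of $H$ up to a common multiple of $w$.

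(b) Treat the members of $H\setminus\{j\}$ in turn. By Lemma 2(b), the current member can be made to gain relative to $c$. By Lemma 1(b), she can then be moved to a large multiple of $\mathbf 1_{B\setminus\{c\}}$ while keeping a united defeat. Finally, make $j$ gain, with witness $y$. By (a), $\hat y\in Y_G(c)$. Since $u_j\cdot y>u_j(c)\ge0$ and $|y|\le1$, we have $u_j\cdot\hat y>u_j(c)$. ∎

The next lemma is the kink argument.

**Lemma 4.** *It is impossible that $G$ loses $c$ in direction $w$ and $H$ loses $c$ in direction $-w$.*

*Proof.* Suppose both hold, and scale $w$ so that both defeats occur with $L=1$. Then $w$ has coordinates of both signs. For $\delta\in\mathbb R^N_+$, give each $j\in H$ the type $w+\delta_je_c$ and each $i\in G$ the type $-w+\delta_ie_c$. Put
$$p=w\cdot x,\qquad \varphi(p)=\max\Big\{\frac p{\max_b w(b)},\ \frac p{\min_b w(b)}\Big\}.$$
Given $p$, the largest possible probability of $c$ is $1-\varphi(p)$, and efficiency requires this probability when $\delta\ne0$. So the net payoffs $z_k=V_k-\delta_k$ satisfy
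$$z_j=p-\delta_j\varphi(p)\quad(j\in H),\qquad z_i=-p-\delta_i\varphi(p)\quad(i\in G).\tag{1}$$
Each $z_k$ is convex in $\delta_k$ and, by the Lipschitz bound, nonincreasing in $\delta_k$.

*Step 1: boundary signs.* Let $\delta_H=0$. Individual rationality gives $p\ge0$. So $z_i\le0$ for $i\in G$, with equality exactly when $p=0$. If all $\delta_i$ are large, $G$ backs $c$, so $x\neq c$ and $p>0$. A nonpositive convex function on $[0,\infty)$ that is negative somewhere is negative on all of $(0,\infty)$. Changing one coordinate at a time, we conclude that $p>0$ whenever $\delta_H=0$ and $\delta_G\gg0$. Symmetrically, $p<0$ whenever $\delta_G=0$ and $\delta_H\gg0$.

*Step 2: two pivotal senders.* Restrict $\delta$ to $[0,d]^N$ with $d$ small. By (1), each $z_k$ is then monotone in $p$ with slope bounded away from zero. Since $z_k$ is Lipschitz in $\delta_k$, uniformly in the other coordinates, $p$ is continuous on this box. Moreover, $z_j$ has the sign of $p$ for $j\in H$, and $z_i$ has the opposite sign for $i\in G$. In particular, lowering a coordinate of $\delta_H$ preserves $p>0$.

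Start with all coordinates of $\delta_G$ at $d$, and all coordinates of $\delta_H$ positive but so small that $p>0$. Lower the coordinates of $\delta_G$ one at a time to a positive value so small that $p<0$ at the end. Stop at the first zero of $p$. Let $i$ be the sender being lowered and $s_0\in(0,d)$ her coordinate.

From there, lower the coordinates of $\delta_H$ one at a time to zero, where $p>0$ by Step 1. Stop at the last zero of $p$. Let $j$ be the sender about to be lowered further and $t_0>0$ her coordinate.

Freeze all other coordinates and write $(s,t)=(\delta_i,\delta_j)$. By construction,
$$p(s_0,t_0)=0,\qquad p(s_0,t)>0\ \text{ for }t<t_0,\qquad p(s,t_0)>0\ \text{ for }s\in(s_0,d].$$
Convexity of $z_i$ then gives $p(s,t_0)<0$ for $s<s_0$. Put $s_1=s_0/2$, and choose $t_1\in(0,t_0)$ such that $p(s_1,t)<0$ for $t\in[t_1,t_0]$. For each $t\in[t_1,t_0)$, choose $f(t)\in(s_1,s_0)$ with $p(f(t),t)=0$.

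*Step 3: the kink.* By (1), there is $\gamma<1$ such that, on $[s_1,s_0]\times[t_1,t_0]$,
$$z_j\le\gamma|z_i|\ \text{ if }p>0,\qquad z_i\le\gamma|z_j|\ \text{ if }p<0.$$
Let $-A(t)$ be a subgradient of $z_i(\cdot,t)$ at $f(t)$, and let $-C(t)$ be a subgradient of $z_j(f(t),\cdot)$ at $t$. Both $A(t)$ and $C(t)$ are positive, because $z_i(s_0,t)<0$ and $z_j(f(t),t_0)<0$.

Take $t<t'$ in $[t_1,t_0)$, and put $s=f(t)$ and $s'=f(t')$. Convexity gives $z_j(s,t')<0$. Hence $z_i(s,t')>0=z_i(s',t')$, so $s<s'$. Convexity then gives $z_i(s',t)<0$. The subgradient inequalities yield
$$C(t')(t'-t)\le z_j(s',t)\le\gamma|z_i(s',t)|\le\gamma A(t)(s'-s),$$
$$A(t')(s'-s)\le z_i(s,t')\le\gamma|z_j(s,t')|\le\gamma C(t)(t'-t).$$
Multiplying gives $A(t')C(t')\le\gamma^2A(t)C(t)$ for every pair $t<t'$. Subdividing a fixed interval $[t,t']$ into arbitrarily many pieces forces $A(t')C(t')=0$, a contradiction. ∎

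Two distinct lotteries on $B\setminus\{c\}$ can be strictly separated by a direction $w$. Lemma 4 therefore implies
$$y\in Y_G(c)\ \text{ and }\ y'\in Y_H(c)\quad\Longrightarrow\quad y=y'.\tag{2}$$

Call $G$ *decisive* if it has no united defeat at any project. By convention, $N$ is decisive.

**Lemma 5.** *Exactly one of $G$ and $H$ is decisive.*

*Proof.* I first show that, for each $c$, one of $Y_G(c)$ and $Y_H(c)$ is empty. Otherwise, by (2), both equal some $\{y\}$. Since $|B|\ge3$, there are distinct projects $a,b\ne c$ with $y(b)>0$.

*Step 1: $Y_G(a)\subseteq\{c\}$.* Give $G$ the type $e_c+(1-\varepsilon)e_a$ and $H$ the type $e_a+(1-\varepsilon)e_c$, where $0<\varepsilon<y(b)$. If $x\ne c$, Lemma 3(b) gives $y(a)>1-\varepsilon$, which is false. So $x=c$, and this is a united defeat of $H$ at $a$. By Lemma 3(b), some $y'\in Y_H(a)$ has $y'(c)>1-\varepsilon$. Since $\varepsilon$ is arbitrary, (2) at $a$ gives the claim.

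*Step 2: a gain that does not vanish.* Choose $w$ with $w(c)=0$, all other coordinates positive, and $w(b)>w(a)$. Then $G$ loses $c$ in direction $w$. Scale $w$ so that this occurs with $L=1$, and give all of $H$ the type $w$. Give each $i\in G$ the type from Lemma 2(a) with $u_i(a)=1-\varepsilon_i$, where initially $\varepsilon_i=1$. Then $\pi:=1-x(c)$ is positive.

Fix $\varepsilon\in(0,1)$ and lower the $\varepsilon_i$ to $\varepsilon$, one at a time. I claim that $1-x(c)\ge\pi$ throughout. Before $i$ moves, $V_i-1\le-\pi$. At $\varepsilon_i=0$, we have $V_i-1\le0$. Convexity therefore gives $V_i-1\le-\pi\varepsilon$ after her move. By Lemma 2(a), either $x(c)=0$ or $V_i-1=-(1-x(c))\varepsilon$, which proves the claim. At the end, every $j\in H$ has
$$V_j\ge\psi:=\pi\min_{b'\ne c}w(b'),$$
and $\psi>0$ does not depend on $\varepsilon$.

*Step 3: a contradiction.* Fix $j\in H$. By Lemma 3(a), all subgradients of $V_j(\cdot,u_{-j})$ lie in the span of $c$ and $y$. So $V_j$ depends only on $u_j(c)$ and $u_j\cdot y$. Lower $u_j(a)$ to $\psi/2$, and raise $u_j(b)$ as needed to keep $u_j\cdot y$ fixed. Since $V_j\ge\psi$ still holds, the outcome puts mass at least $\mu$ on $B\setminus\{a,c\}$, for some $\mu>0$ independent of $\varepsilon$. The common type of $G$ thus values the outcome at most $1-\mu$.

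Now raise $u_i(a)$ to $1+\varepsilon$ for all $i\in G$. For small $\varepsilon$, the bound for clones gives $x\ne a$. All of $H$ accepts $a$ and prefers $b$ to it, so this is a united defeat of $G$ at $a$. Lemma 3(b) gives $y''\in Y_G(a)$ with $u_j\cdot y''>u_j(a)>u_j(c)$. Thus $y''\ne c$, contradicting Step 1.

By Lemma 3(b), it follows that at each project at least one side has no united defeat. The two sides cannot have this property at two distinct projects, because the profile in Step 1 would then have two outcomes. Hence one side has it at every project, and the other side at none. ∎

**Lemma 6.** *There is a sender $r$ such that every coalition containing $r$ is decisive.*

*Proof.* Let $G_1$ and $G_2$ be disjoint, nonempty, and not decisive. Suppose their union is decisive. By Lemma 5, its complement $G_3$ is nonempty, and the union of any two of the three sets is decisive. Give the three sets the types
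$$(1+\varepsilon)e_a+e_b,\qquad(1+\varepsilon)e_b+e_c,\qquad(1+\varepsilon)e_c+e_a.$$
The three payoffs sum to at most $2+\varepsilon$. By symmetry, suppose $G_1$ gets at most $(2+\varepsilon)/3$. Move $G_1$ to $e_a+(1+\varepsilon)e_b$. Decisiveness of $G_1\cup G_2$ gives $x=b$, which the old type of $G_1$ values at 1. For small $\varepsilon$, this contradicts the bound for clones.

So disjoint unions of nondecisive sets are nondecisive. Since $N$ is decisive, some singleton $\{r\}$ is decisive.

Suppose $G\ni r$ is not decisive, so that $H=N\setminus G$ is. Give $r$ the type $2e_c+e_b$, give $H$ the type $2e_a+e_b$, and give everyone else $e_b$. Decisiveness of $\{r\}$ gives $x=c$, while decisiveness of $H$ gives $x=a$. ∎

### B.III: Reduction to Two Camps

Fix this $r$ and a vector $\rho\in\mathbb R^B$. The *level* of $y\in\Delta$ is $\rho\cdot y$. Consider profiles in which each sender has one of three labels:

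- an *ally* has a type $\alpha\rho+\beta\mathbf 1$ with $\alpha>0$, and $r$ is always an ally;
- a *rival with cap $\theta$* has a type $\alpha(\theta\mathbf 1-\rho)$ with $\alpha>0$;
- an *outsider* may have any type.

Let $M$ be the highest level of a lottery in $\Delta$ acceptable to all rivals and outsiders. Call a lottery attaining it an *optimum*. The profile is *bad* if $x\in\Delta$ and $\rho\cdot x<M$. At a bad profile, allies get a positive payoff from every optimum, so they back the optimum if it is unique.

The profile is *loose* if every cap exceeds $M$. It is *regular* if the matrix whose rows are $\mathbf 1$, $\rho$, and the outsiders' types has no singular square submatrix. Any matrix with no singular square submatrix has the following property.

**(R)** If a nontrivial linear combination of some rows vanishes on $F\subseteq B$, then those rows, restricted to $F$, span $\mathbb R^F$.

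Two consequences hold at regular profiles.

**(R1)** *If the profile is loose, the optimum is unique.* By linear programming duality, some vector $\rho+\sum_k\lambda_ku_k-\beta\mathbf 1$ vanishes on the supports of all optima, where the sum is over outsiders who get zero from every optimum. All optima agree on these rows, so they coincide by (R).

**(R2)** *If the outsiders all accept two distinct lotteries in $\Delta$, some lottery in $\Delta$ gives each of them a positive payoff.* Otherwise the minimax theorem gives a nonzero $\lambda\ge0$ with $\sum_k\lambda_ku_k\le0$. This vector vanishes on both supports, and each $k$ with $\lambda_k>0$ gets zero from both lotteries. By (R), the lotteries coincide.

**Lemma 7.** *Take a bad profile with a unique optimum $y^*$. Let $O$ be a nonempty set of outsiders such that the rows $\mathbf 1,\rho,(u_k)_{k\in O}$ have no singular square submatrix. Suppose every outsider's type is a nonnegative combination of $(u_k)_{k\in O}$ plus a vector in $\operatorname{span}(\mathbf 1,\rho)$. Then the allies can be moved so that the profile stays bad and $V_k\ne u_k\cdot y^*$ for some $k\in O$.*

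*Proof.* Move all allies to $\rho-(M-\varepsilon)\mathbf 1$. They still back $y^*$, so the profile stays bad. Their individual rationality gives $\rho\cdot x\ge M-\varepsilon$. Since the optimum is unique, $x\to y^*$ as $\varepsilon\to0$. Choose $\varepsilon$ so that the support $F$ of $x$ contains that of $y^*$.

An efficient point of a polytope maximizes a weighted sum of payoffs with strictly positive weights. This sum is constant on $F$. Collecting terms,
$$\sum_{k\in O}\lambda_ku_k+\alpha\rho+\beta\mathbf 1=0\ \text{ on }F,\qquad\text{with all }\lambda_k>0.$$
Suppose $u_k\cdot(x-y^*)=0$ for all $k\in O$. Taking the inner product with $x-y^*$ gives $\alpha=0$. By (R), the rows $(u_k)_{k\in O}$ and $\mathbf 1$ span $\mathbb R^F$. Hence $x=y^*$, a contradiction. ∎

**Lemma 8.** *Take a bad profile with a unique optimum $y^*$ and an outsider $k$ with $V_k\ne u_k\cdot y^*$. Suppose that, when $k$'s constraint is deleted, there is a unique optimum $y^k$, and its level $M^k$ is below every cap. Then $k$ can be made an ally or a rival so that the profile is bad and loose, with optimum $y^k$.*

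*Proof.* If $V_k<u_k\cdot y^*$, then $k$'s constraint is slack at $y^*$, so $y^k=y^*$. Give $k$ the type of $r$ and apply Lemma 1(c).

Otherwise $k$ gains, with some witness $y$. Either $y^k=y^*$ or $k$ rejects $y^k$, so $u_k\cdot y>\max\{0,u_k\cdot y^k\}$. Thus $y$ is not a multiple of $y^k$, and $y/|y|$ has level below $M^k$. For small $\delta>0$, the type $w=(M^k+\delta)\mathbf 1-\rho$ therefore satisfies $w\cdot y>\delta$. Move $k$ to a large multiple of $w$. Lemma 1(b) gives $w\cdot x>\delta$, that is, $\rho\cdot x<M^k$. ∎

**Lemma 9.** *If there is a regular bad profile, then there is a bad profile with no outsiders.*

*Proof.* Take a regular bad profile with a nonempty set $O$ of outsiders. It suffices to produce one with fewer outsiders.

*Case 1: the profile is loose.* The optimum $y^*$ is unique by (R1). Lemma 7 gives $k\in O$ with $V_k\ne u_k\cdot y^*$. If $u_k\cdot y^*>0$, deleting $k$'s constraint leaves $y^*$ as the unique optimum, and Lemma 8 applies.

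If $u_k\cdot y^*=0$, then $k$ gains. Her witness $y$ satisfies $(M\mathbf 1-\rho)\cdot y>0$, because $y^*$ is the unique optimum. Move her to a large multiple of $M\mathbf 1-\rho$, making her a rival. Her payoff is positive and $M$ is unchanged, so the profile is bad.

*Case 2: some rival $l$ has cap $M$.* I produce a loose regular bad profile with $|O|$ outsiders, to which Case 1 applies. Write $u_l=\alpha(M\mathbf 1-\rho)$. Make $l$ an outsider with type
$$\alpha(\theta\mathbf 1-\rho+v),\qquad v=\sum_{k\in O}\eta_ku_k,$$
where $\theta<M$ is close to $M$, the $\eta_k>0$ are small, and $\theta+\|v\|<M$. By continuity of $V_l$, we may take the levels of both the old and the new outcome to be below $\theta$.

Choose $\eta$ so that, for each $k\in O$, the outsider set $(O\setminus\{k\})\cup\{l\}$ is regular. This holds for almost every $\eta$, since each relevant minor involving $u_l$ is affine in $\eta_k$ with a nonzero coefficient.

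Every lottery in $\Delta$ that $l$ accepts has level below the old $M$, hence below all remaining caps. By (R1), deleting the constraint of any $k\in O$ therefore leaves a unique optimum.

The members of $O$ accept the old outcome and an old optimum, whose levels lie on either side of $\theta$. By (R2) and mixing, some $z\in\Delta$ of level $\theta$ gives all of $O$ positive payoffs. Sender $l$ and the rivals accept $z$. So the new optimal level is at least $\theta$, and the new profile is bad.

Some new optimum leaves the constraint of some $k\in O$ slack. If the optimal level is $\theta$, take $z$. If it is higher, $l$'s constraint forces $v\cdot y>0$ at every optimum $y$. Deleting a constraint that is slack at an optimum does not change the optimal level, so the new optimum is unique.

Now apply Lemma 7 with the set $O$, and then Lemma 8. This removes one member of $O$ from the outsiders and leaves a loose regular bad profile. ∎

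**Lemma 10.** *At a generic profile with $u_j(b)>0$ for all $j\ne r$, we have $V_r\ge u_r(b)$.*

*Proof.* Suppose not. By Lemma 1(c), we can move $r$ to a type $\rho$ with top $b$, keeping the profile generic, so that $x\ne b$. Label everyone else an outsider. This profile is regular, loose, and bad, with optimum $b$.

Apply Lemmas 7 and 8 repeatedly. The optimum stays at $b$ and the profile stays loose, so we end with only allies and rivals, and with $x\ne b$. The allies include $r$ and have top $b$. Efficiency requires at least one rival. All rivals accept $b$ and prefer every other project to it. This is a united defeat of the allies, contradicting Lemma 6. ∎

**Lemma 11.** *Take any $\rho$ and any bad profile with no outsiders.*

*(a) Perturbing all types by at most $\varepsilon$ changes the level of the outcome by $O(\varepsilon)$.*

*(b) No project has level $M$.*

*Proof.* (a) A lottery with level strictly between $\rho\cdot x$ and $M$ gives everyone a positive payoff. So outcomes at nearby profiles lie in $\Delta$. On $\Delta$, each sender's payoff is within $\varepsilon$ of a fixed, nonconstant affine function of the level. Move the senders one at a time and use the Lipschitz bound.

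(b) Everyone accepts a project $b$ of level $M$. Perturb to a generic profile at which everyone values $b$ positively. By Lemma 10, the level of the outcome is at least $M-O(\varepsilon)$. For small $\varepsilon$, this contradicts (a). ∎

### B.IV: Vetoes Earn No Rent

**Lemma 12.** *For every $\rho$, there is no bad profile without outsiders.*

*Proof.* Suppose there is one, with allies $G$ and rivals $H$. By Lemma 11(b), there are projects with $\rho(a)<M<\rho(c)$, and $M$ is the lowest cap. Let $y^*\in[a,c]$ have level $M$, and let $D=B\setminus\{a,c\}$, which is nonempty. Let $w^0$ equal $M\mathbf 1-\rho$ on $\{a,c\}$ and zero on $D$. Then $w^0(a)>0>w^0(c)$ and $w^0\cdot y^*=0$.

Subtract a small multiple of $\mathbf 1_D$ from each ally's type. Now $G$ backs $y^*$, and $x\ne y^*$ by Lemma 11(a). Every member of $H$ prefers $a$ to $c$, and this remains true below.

*Step 1: a witness supported on $\{a,c\}$.* Treat the members of $H$ in turn, ending with a rival whose cap is $M$. Until she moves, $P(u_H)$ will be unchanged. Use Lemma 2(b) to make the current member gain relative to $y^*$. If her witness is supported on $\{a,c\}$, stop.

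Otherwise move her to a large multiple of $w=\mathbf 1_D+\delta(2e_a+e_c)$, where $2\delta>0$ is less than her witness's mass on $D$. By Lemma 1(b), $w\cdot x>2\delta$, so $x\notin[a,c]$.

If the process never stops, it ends with all of $H$ having strictly positive types, all of $G$ having top $c$, and $x\ne c$. That is a united defeat, contrary to Lemma 6. So it stops at some $f\in H$.

*Step 2: moving everyone else in $H$ to $w^0$.* The witness $y$ of $f$ lies in $P(u_H)$, is supported on $\{a,c\}$, and is not a multiple of $y^*$. Hence $w^0\cdot y>0$. Move $f$ to $L(w^0-\mathbf 1_D)$ with $L$ large. Then $V_f>0$, so $x\ne y^*$. The types of $G$ constructed in Lemma 2(b) are negative on $D$, so they still back $y^*$, and they do so as long as $f$ keeps this type and $y^*$ is acceptable to $H$.

Treat the other members of $H$ in turn. Use Lemma 2(b) to make the current member gain, with witness $y'$. Since $f$ accepts $y'$,
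$$w^0\cdot y'\ge\mathbf 1_D\cdot y'\ge0.$$
If $w^0\cdot y'=0$, then $y'$ is a multiple of $y^*$, which is impossible. So we can move her to a large multiple of $w^0$ while keeping $x\ne y^*$.

*Step 3: making the projects in $D$ equivalent to $y^*$.* Move $G$ to $\rho^0=\mathbf 1-w^0$. Because of $f$'s constraint, this type backs $y^*$, so $x\ne y^*$. Everyone except $f$ is now indifferent between $y^*$ and each project in $D$, while $f$ prefers $y^*$. Efficiency therefore gives $x\in[a,c]$, and so $V_f>0$.

Raise $f$'s type to $Lw^0$. By monotonicity, her payoff remains positive, so $\rho^0\cdot x<1$. Relative to $\rho^0$, all of $G$ are allies and all of $H$ are rivals with cap 1. The profile is bad with optimal level 1, and every project in $D$ has level 1. This contradicts Lemma 11(b). ∎

### Completing the Proof

Let $u$ be generic. Suppose first that some lottery in $P(u)$ gives $r$ a positive payoff. Set $\rho=u_r$ and label all other senders outsiders. The profile is regular and loose. The solutions of $r$'s problem lie in $\Delta$ and are exactly the optima, so there is only one by (R1). By Lemmas 9 and 12, the profile is not bad. Since $x(u)\in\Delta$, it is that solution.

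Suppose instead that no lottery in $P(u)$ gives $r$ a positive payoff. The minimax theorem gives a nonzero $\lambda\ge0$ with $\sum_i\lambda_iu_i\le0$. For any $y\in P(u)$, this vector vanishes on the support of $y$, and $u_i\cdot y=0$ whenever $\lambda_i>0$. By (R), $y=0$. Hence $P(u)=\{0\}$, and $x(u)=0$ is again the unique solution. ∎
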